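\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\eul}{{\widehat X}^{\delta}}
\newcommand{\eultr}{{\widehat Z}^{\delta}}
\newcommand{\ut}{{\underline t}}
\newcommand{\us}{{\underline s}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\begin{document}
\title[A short proof of order 1 for SDEs with discontinuous drift coefficient]
{A short proof of strong order 1 for an adaptive method for SDEs with
discontinuous drift coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For scalar stochastic differential equations (SDEs) with piecewise smooth
coefficients and a discontinuous drift coefficient, methods that evaluate the
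driving Brownian motion at fixed times can in general not exceed the $L_p$-error
rate $3/4$. Yaroslavtseva~\cite{Y22} showed that a transformed adaptive
quasi-Milstein scheme reaches the rate $1$ in terms of the average number of
evaluations. We give a short proof of this theorem, for the same method and under
the same assumptions. The cost bound follows from one application of It\^o's
formula to a convex function, and the error bound is then deduced from the cost
bound. The proof also shows that the logarithms in the step size function can be
avoided.
\end{abstract}

\maketitle

\section{Introduction}

Let $x_0\in\R$, let $\mu,\sigma\colon\R\to\R$ and let $W$ be a scalar Brownian
motion. This article is concerned with $L_p$-approximation of the solution of the
stochastic differential equation (SDE)
\begin{equation}\label{sde}
\begin{aligned}
dX_t&=\mu(X_t)\,dt+\sigma(X_t)\,dW_t,\quad t\ge 0,\\
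X_0&=x_0,
\end{aligned}
\end{equation}
from finitely many values of $W$. The drift coefficient $\mu$ is allowed to jump.
More precisely, we suppose that for some $k\in\N$ and some
$-\infty=\xi_0<\xi_1<\dots<\xi_k<\xi_{k+1}=\infty$ the following conditions hold,
where $I_i=(\xi_{i-1},\xi_i)$.
\begin{itemize}
\item[($\mu$1)] $\mu$ is Lipschitz continuous on each of $I_1,\dots,I_{k+1}$.
\item[($\mu$2)] $\mu$ has a Lipschitz continuous derivative on each of
$I_1,\dots,I_{k+1}$.
\item[($\sigma$1)] $\sigma$ is Lipschitz continuous on $\R$ and vanishes at none
of $\xi_1,\dots,\xi_k$.
\item[($\sigma$2)] $\sigma$ has a Lipschitz continuous derivative on each of
$I_1,\dots,I_{k+1}$.
\end{itemize}

Under ($\mu$1) and ($\sigma$1) the SDE~\eqref{sde} has a unique strong solution,
see~\cite[Theorem~2.2]{LS16}. In the same article an $L_2$-error rate $1/2$ was
obtained by means of a transformation that removes the jumps of $\mu$. Step sizes
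that shrink near the jumps were introduced in~\cite{NSS19} for the Euler-Maruyama
scheme. Under all four conditions a transformed equidistant quasi-Milstein scheme
has the $L_p$-error rate $3/4$, see~\cite{MGY22}, and by~\cite{MGY23} this is in
general the best rate available with fixed evaluation times.
Yaroslavtseva~\cite{Y22} combined the transformation from~\cite{MGY22} with a
variant of the step sizes from~\cite{NSS19}. She proved that the resulting
approximations $\eul$ use $O(\delta^{-1})$ evaluations of $W$ on average and satisfy
\[
\EE\bigl[\sup_{t\in[0,1]}|X_t-\eul_t|^p\bigr]^{1/p}=O(\delta)
\]
for every $p\in[1,\infty)$. Schwarz~\cite{S25} extended this theorem to
jump-diffusion SDEs, following the same strategy of proof, and we know of no
other proof. See~\cite{MGY24} for a survey of the area.

The proof in~\cite{Y22} rests on two tools, an estimate for occupation time
functionals of the scheme, which is derived from local times by an iteration
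argument, and tail estimates for the increments of the scheme in each of three
step size regimes. In the present article we prove the full result, see
Theorem~\ref{Thm2}, by a shorter route. It is based on two observations. First,
for the cost bound it does not matter that large increments are rare. It is enough
that small increments occur with a fixed positive probability. Second, the cost
bound already contains all the information on occupation times that the error
analysis requires. As a result, local times of the scheme do not appear, and the
only tail estimate left is one for a standard normal random variable. Apart from
the existence and uniqueness of $X$ we use only textbook stochastic calculus.

The article is organized as follows. Section~\ref{Not} fixes notation. In
Section~\ref{QM} we recall the adaptive quasi-Milstein scheme and state its error
and cost bounds for a continuous drift coefficient, see Theorem~\ref{Thm1}. In
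Section~\ref{disc} we reduce the general case to this one, and in
Section~\ref{Proofs} we prove Theorem~\ref{Thm1}.

\section{Notation}\label{Not}

We put $\Theta=\{\xi_1,\dots,\xi_k\}$ and $d(x)=\min_{\xi\in\Theta}|x-\xi|$ for
$x\in\R$. For $f\in\{\mu,\sigma\}$ we set $f'(x)=0$ at points $x$ where $f$ is not
differentiable. The underlying probability space $(\Omega,\F,\PP)$ is complete, and
$(\F_t)_{t\ge0}$ is the augmented filtration of $W$. The letter $c$ stands for
positive constants that may change from one occurrence to the next. They may depend
on $\mu$, $\sigma$, $\Theta$, $x_0$ and the exponent $p$ under consideration, but
not on the parameter $\delta$ or on time.

\section{The adaptive quasi-Milstein scheme for Lipschitz continuous
coefficients}\label{QM}

In this section $\mu$ is also continuous, so that both coefficients are Lipschitz
continuous on $\R$. For $\delta\in(0,1/e]$ and $x\in\R$ put
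\begin{equation}\label{step}
\lambda=\log^2(1/\delta),\qquad
r(x)=\max\bigl(\delta\lambda,\,d(x)/\lambda\bigr),\qquad
h(x)=\min\bigl(\delta,\,r^2(x)\bigr).
\end{equation}
Since $\lambda\ge1$, the function $r$ is Lipschitz continuous with constant $1$ and
$\delta^2\le h\le\delta$. The time-continuous adaptive quasi-Milstein scheme $\eul$
starts from $\tau_0=0$, $\eul_0=x_0$ and is given for $i\in\N_0$ by
\begin{equation}\label{scheme}
\begin{aligned}
\tau_{i+1}&=\tau_i+h(\eul_{\tau_i}),\\
\eul_t&=\eul_{\tau_i}+\mu(\eul_{\tau_i})\cdot(t-\tau_i)
 +\sigma(\eul_{\tau_i})\cdot(W_t-W_{\tau_i})\\
&\qquad+\tfrac12\sigma\sigma'(\eul_{\tau_i})\cdot
 \bigl((W_t-W_{\tau_i})^2-(t-\tau_i)\bigr),\quad t\in(\tau_i,\tau_{i+1}].
\end{aligned}
\end{equation}
Computing $\eul_1$ takes $N(\eul_1)=\min\{i\in\N\colon\tau_i\ge1\}$ evaluations
of $W$.

This is exactly the scheme of~\cite{Y22}. There $\delta$ is restricted to an
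interval $(0,\delta_0]$ on which $\delta\lambda^2\le\sqrt\delta\lambda\le1/2$,
which forces $\delta_0<1/e$. The step size is defined there as $\delta^2\lambda^2$
if $d(x)<\delta\lambda^2$, as $\delta$ if $d(x)\ge\sqrt\delta\lambda$, and as
$(d(x)/\lambda)^2$ in between, in agreement with~\eqref{step}.

\begin{theorem}[{\cite[Theorem 1]{Y22}}]\label{Thm1}
Let \textup{($\mu$1), ($\mu$2), ($\sigma$1), ($\sigma$2)} hold, let $\mu$ be
continuous and let $p\in[1,\infty)$. There are $c_1,c_2\in(0,\infty)$ such that
for every $\delta\in(0,1/e]$,
\begin{equation}\label{error}
\EE\bigl[\sup_{t\in[0,1]}|X_t-\eul_t|^p\bigr]^{1/p}\le c_1\cdot\delta
\end{equation}
and
\begin{equation}\label{cost}
\EE[N(\eul_1)]\le c_2\cdot\delta^{-1}.
\end{equation}
\end{theorem}

We prove Theorem~\ref{Thm1} in Section~\ref{Proofs}.

\section{The strong order 1 method for a discontinuous drift
coefficient}\label{disc}

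We now drop the continuity of $\mu$. The reduction to Theorem~\ref{Thm1} uses the
transformation from~\cite{MGY22}, which goes back to~\cite{LS16}. It is not new,
and we include the argument for completeness. For $i\in\{1,\dots,k\}$ put
\[
\alpha_i=\frac{\mu(\xi_i-)-\mu(\xi_i+)}{2\sigma^2(\xi_i)},
\]
and fix any $\nu>0$ such that $8\nu|\alpha_i|<1$ and $2\nu<\xi_i-\xi_{i-1}$ for all
these $i$. Let
\[
G(x)=x+\sum_{i=1}^k\alpha_i\nu^2\cdot\psi\Bigl(\frac{x-\xi_i}{\nu}\Bigr),
\qquad\text{where}\quad \psi(u)=u|u|(1-u^2)^4\cdot1_{[-1,1]}(u).
\]
Define $b=G'\sigma$ on $\R$ and $a=G'\mu+\frac12G''\sigma^2$ on
$\R\setminus\Theta$, and put $a(\xi_i)=\frac12(\mu(\xi_i-)+\mu(\xi_i+))$.

\begin{lemma}\label{transform}
The function $G$ is a bijection of $\R$ with a Lipschitz continuous inverse. The
coefficients $\widetilde\mu=a\circ G^{-1}$ and $\widetilde\sigma=b\circ G^{-1}$
satisfy \textup{($\mu$1), ($\mu$2), ($\sigma$1), ($\sigma$2)}, and $\widetilde\mu$
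is continuous. The process $Z=G(X)$ solves
\begin{equation}\label{sdeZ}
dZ_t=\widetilde\mu(Z_t)\,dt+\widetilde\sigma(Z_t)\,dW_t,\qquad Z_0=G(x_0).
\end{equation}
\end{lemma}

\begin{proof}
Call a function on an interval regular if it has a bounded, Lipschitz continuous
derivative. Sums and compositions of regular functions are regular, and so is the
product of two regular functions if one of them vanishes outside a bounded set.

The function $\psi$ is piecewise polynomial and vanishes to fourth order at
$\pm1$. It is regular on $\R$, the derivatives $\psi',\psi''$ are regular on
$(-\infty,0)$ and on $(0,\infty)$, and $\psi''(0\pm)=\pm2$. On $[-1,1]$ we have
$\psi'(u)=2|u|(1-u^2)^3(1-5u^2)$, so $|\psi'|\le8$. The $k$ summands in $G$ have
disjoint supports. Hence $\sup|G'-1|<1$, $G(\xi_i)=\xi_i$ and $G'(\xi_i)=1$. Thus
$G$ is an increasing bijection that maps each $I_i$ onto itself, and $G^{-1}$,
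whose derivative is $1/(G'\circ G^{-1})$, is regular on $\R$.

On each $I_i$ the functions $a=\mu+(G'-1)\mu+\frac12(G''\sigma)\sigma$ and
$b=\sigma+(G'-1)\sigma$ are regular, and therefore so are $\widetilde\mu$ and
$\widetilde\sigma$. The function $b$ is continuous with
$b(\xi_i)=\sigma(\xi_i)\ne0$, and $a$ is continuous because
$a(\xi_i\pm)=\mu(\xi_i\pm)\pm\alpha_i\sigma^2(\xi_i)=a(\xi_i)$. This proves the
statements on $\widetilde\mu$ and $\widetilde\sigma$.

It\^o's formula holds for functions with a Lipschitz continuous derivative, with
any Borel version of the almost everywhere defined second derivative,
see~\cite[Chapter~VI, Theorem~1.5 and Corollary~1.6]{RY}. Since
$\sigma(\xi_i)\neq0$, we may choose the values $G''(\xi_i)$ such that
$a=G'\mu+\frac12G''\sigma^2$ on all of $\R$. This gives~\eqref{sdeZ}.
\end{proof}

Let $\eultr$ be the scheme~\eqref{scheme} for the SDE~\eqref{sdeZ}. The method
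of~\cite{Y22} for the SDE~\eqref{sde} is $\eul=G^{-1}(\eultr)$, and its cost is
$N(\eul_1)=N(\eultr_1)$.

\begin{theorem}[{\cite[Theorem 2]{Y22}}]\label{Thm2}
Let \textup{($\mu$1), ($\mu$2), ($\sigma$1), ($\sigma$2)} hold and let
$p\in[1,\infty)$. There are $c_1,c_2\in(0,\infty)$ such that for every
$\delta\in(0,1/e]$ the method $\eul=G^{-1}(\eultr)$ satisfies
\[
\EE\bigl[\sup_{t\in[0,1]}|X_t-\eul_t|^p\bigr]^{1/p}\le c_1\cdot\delta
\qquad\text{and}\qquad
\EE[N(\eul_1)]\le c_2\cdot\delta^{-1}.
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{transform}, Theorem~\ref{Thm1} applies to the SDE~\eqref{sdeZ}, and
$|X_t-\eul_t|$ is at most $|Z_t-\eultr_t|$ times the Lipschitz constant of $G^{-1}$.
\end{proof}

\section{Proof of Theorem~\ref{Thm1}}\label{Proofs}

In this section the assumptions of Theorem~\ref{Thm1} are in force. In particular,
$\mu$ and $\sigma$ grow at most linearly and $\mu'$ and $\sigma'$ are bounded. By
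Jensen's inequality we may assume that $p\ge2$. We write $Y$ for the
scheme~\eqref{scheme}. For $t\in(\tau_i,\tau_{i+1}]$ we put $\ut=\tau_i$,
$\overline t=\tau_{i+1}$ and
\[
V_t=W_t-W_\ut,\qquad \gamma_t=\frac{V_t}{\sqrt{t-\ut}},\qquad
\Delta_t=Y_t-Y_\ut,\qquad
\Sigma_t=\sigma(Y_\ut)\cdot\bigl(1+\sigma'(Y_\ut)V_t\bigr).
\]

Let us first say how the argument relates to earlier work. As in~\cite{NSS19,Y22},
the cost is controlled by the time integral of $1/h(Y_\ut)$. It\^o's formula for a
function with second derivative $r^{-2}$ bounds the mean time integral of
$\Sigma_t^2/r^2(Y_t)$. This is the classical device behind one-dimensional
Krylov-type estimates, which appears in~\cite{NSS19,Y22} in terms of local times.
The new step is the comparison of the two integrands. We compare them only on the
event $\{|\gamma_t|\le1\}$, where this is elementary. Since the event is
independent of $Y_\ut$, we lose only a constant factor. In the error analysis we
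use the decomposition from~\cite{MGY22,Y22}. Its critical term is handled by the
cost bound, and the usual martingale argument for the drift term is shortened by a
standard integration by parts.

Section~\ref{5.1} contains moment bounds, Section~\ref{5.2} the proof
of~\eqref{cost} and Section~\ref{5.3} the proof of~\eqref{error}.

\subsection{$L_p$ estimates of the scheme}\label{5.1}

By induction, each $\tau_i$ is a stopping time, and $Y_{\tau_i}$ and $\tau_{i+1}$
are $\F_{\tau_i}$-measurable. Hence $\ut$, $\overline t$, $Y_\ut$ and $V_t$ are
adapted and left-continuous in $t$, and
\begin{equation}\label{intrep}
Y_t=x_0+\int_0^t\mu(Y_\us)\,ds+\int_0^t\Sigma_s\,dW_s.
\end{equation}
Insert $V_t=\sqrt{t-\ut}\cdot\gamma_t$ into~\eqref{scheme} and use
$t-\ut\le h(Y_\ut)\le\delta\le1$. We find $K\ge1$, depending only on $\mu$ and
$\sigma$, such that $M_t=K(1+|Y_\ut|)(1+\gamma_t^2)$ satisfies
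\begin{equation}\label{M}
|\mu(Y_\ut)|+|\Sigma_t|\le M_t,\qquad
|\Delta_t|\le\sqrt{h(Y_\ut)}\cdot M_t,\qquad
|\Delta_t-\sigma(Y_\ut)V_t|\le\delta M_t.
\end{equation}
In particular, with $L=K(2+\max_{\xi\in\Theta}|\xi|)$,
\begin{equation}\label{near}
|\Delta_t|\le L(1+\gamma_t^2)\cdot r(Y_\ut)\qquad\text{if }d(Y_\ut)\le1.
\end{equation}
We also recall that, by the H\"older and Burkholder-Davis-Gundy inequalities, an
It\^o process with coefficients $\beta,\eta$ satisfies for all $t\in[0,1]$
\begin{equation}\label{BDG}
\EE\Bigl[\sup_{s\le t}\Bigl|\int_0^s\beta_u\,du+\int_0^s\eta_u\,dW_u\Bigr|^p\Bigr]
\le c\int_0^t\EE\bigl[|\beta_u|^p+|\eta_u|^p\bigr]\,du.
\end{equation}
The next lemma is a variant of~\cite[Lemmas 4 and 5]{Y22}.

\begin{lemma}\label{basic}
Let $t\in(0,1]$.
\begin{itemize}
\item[(i)] $\gamma_t$ is standard normal and independent of $Y_\ut$.
\item[(ii)] For every $p\ge2$ we have $\EE[\sup_{s\le1}|Y_s|^p]\le c$ and
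$\EE[M_t^p]\le c$.
\end{itemize}
\end{lemma}

\begin{proof}
The event $\{\tau_i<t\le\tau_{i+1}\}$ and the random variables $Y_{\tau_i}$ and
$t-\tau_i$ are $\F_{\tau_i}$-measurable, while $W_{\tau_i+\cdot}-W_{\tau_i}$ is a
Brownian motion independent of $\F_{\tau_i}$. On this event we therefore have
$Y_\ut=Y_{\tau_i}$, and the conditional law of $\gamma_t$ given $\F_{\tau_i}$ is
standard normal. Summation over $i$ gives (i).

Put $g(t)=\EE[\sup_{s\le t}(1+|Y_s|)^p]$. The interval $[0,1]$ is covered by
$\lceil\delta^{-2}\rceil$ steps, and up to time $1$ each step increases $1+|Y|$ at
most by the factor $c(1+\sup_{s\le1}W_s^2)$. Hence $g(1)<\infty$. By (i) we have
$\EE[M_t^p]\le c\,g(t)$, so that \eqref{intrep}, \eqref{M} and~\eqref{BDG} yield
$g(t)\le c+c\int_0^tg(s)\,ds$. Gronwall's inequality gives (ii).
\end{proof}

\subsection{Cost analysis}\label{5.2}

The integral of $1/h(Y_\ut)$ over one step equals $1$, and $N(Y_1)-1$ steps are
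completed before time $1$. Thus $N(Y_1)\le1+\int_0^1 1/h(Y_\ut)\,dt$,
and~\eqref{cost} is a consequence of the following estimate.

\begin{prop}\label{propcost}
For all $\delta\in(0,1/e]$,
\[
\int_0^1\EE\Bigl[\frac1{h(Y_\ut)}\Bigr]\,dt\le\frac c\delta.
\]
\end{prop}

\begin{proof}
By~\eqref{step},
\[
\int_\R\frac{dx}{r^2(x)}
\le2k\Bigl(\frac{\delta\lambda^2}{\delta^2\lambda^2}
+\int_{\delta\lambda^2}^\infty\frac{\lambda^2}{u^2}\,du\Bigr)=\frac{4k}\delta.
\]
Hence there is $F\in C^2(\R)$ with $F''=r^{-2}$ and $|F'|\le4k/\delta$. Apply
It\^o's formula to $F(Y)$. By~\eqref{M} and Lemma~\ref{basic}(ii) the stochastic
integral has mean zero, and
\begin{equation}\label{ito}
\int_0^1\EE\Bigl[\frac{\Sigma_t^2}{r^2(Y_t)}\Bigr]\,dt
=2\,\EE\Bigl[F(Y_1)-F(x_0)-\int_0^1F'(Y_t)\mu(Y_\ut)\,dt\Bigr]\le\frac c\delta.
\end{equation}

The function $\sigma$ is continuous and non-zero on $\Theta$, and
$\sqrt\delta\lambda\to0$ as $\delta\to0$. So there are $\kappa,\delta_1>0$ such
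that for all $\delta\le\delta_1$,
\[
\sqrt\delta\lambda\le1,\qquad \sqrt\delta\cdot\sup|\sigma'|\le\tfrac12,\qquad
|\sigma(x)|\ge2\kappa\ \text{ whenever }d(x)\le\sqrt\delta\lambda.
\]
For $\delta>\delta_1$ the proposition follows from
$1/h\le\delta^{-2}\le1/(\delta_1\delta)$. For $\delta\le\delta_1$ we claim that
\begin{equation}\label{key}
\frac{1_{\{|\gamma_t|\le1\}}}{h(Y_\ut)}
\le\frac1\delta+\frac{(1+2L)^2}{\kappa^2}\cdot\frac{\Sigma_t^2}{r^2(Y_t)}.
\end{equation}
Only the case $|\gamma_t|\le1$, $h(Y_\ut)<\delta$ needs an argument. In this case
$|V_t|\le\sqrt\delta$, $h(Y_\ut)=r^2(Y_\ut)$ and
$d(Y_\ut)\le\lambda r(Y_\ut)\le\sqrt\delta\lambda$. The choice of $\delta_1$, the
Lipschitz continuity of $r$ and~\eqref{near} then give
\[
|\Sigma_t|\ge\kappa\qquad\text{and}\qquad
r(Y_t)\le r(Y_\ut)+|\Delta_t|\le(1+2L)\cdot r(Y_\ut),
\]
which proves~\eqref{key}. By Lemma~\ref{basic}(i) the left hand side
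of~\eqref{key} has the mean $\PP(|W_1|\le1)\cdot\EE[1/h(Y_\ut)]$. It remains to
integrate over $t$ and to use~\eqref{ito}.
\end{proof}

\subsection{Convergence analysis}\label{5.3}

The coefficients admit a first order expansion with quadratic remainder around
$Y_\ut$ unless the increment $\Delta_t$ is long enough to reach $\Theta$. We
therefore begin with an estimate of
\[
J_t=|\Delta_t|\cdot1_{\{|\Delta_t|\ge d(Y_\ut)\}}.
\]

\begin{prop}\label{propcross}
For all $\delta\in(0,1/e]$ we have $\int_0^1\EE[J_t^p]\,dt\le c\,\delta^p$.
\end{prop}

\begin{proof}
Consider the events $A_t=\{L(1+\gamma_t^2)\ge\lambda\}$ and
$B_t=\{h(Y_\ut)\le\delta^2\lambda^2\}$, and suppose that $|\Delta_t|\ge d(Y_\ut)$.
If $d(Y_\ut)>1$, then $J_t\le\Delta_t^2$. If $\delta\lambda^2<d(Y_\ut)\le1$, then
$r(Y_\ut)=d(Y_\ut)/\lambda$, so $A_t$ occurs by~\eqref{near}. If
$d(Y_\ut)\le\delta\lambda^2$, then $B_t$ occurs. Together with~\eqref{M} this shows
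that
\[
J_t\le\delta M_t^2+M_t\cdot1_{A_t}+\delta\lambda M_t\cdot1_{B_t}.
\]
We apply Markov's inequality to $e^{(1+\gamma_t^2)/4}$ and to $1/h(Y_\ut)$. By
Lemma~\ref{basic}(i), $\lambda=\log^2(1/\delta)$ and Proposition~\ref{propcost},
\[
\PP(A_t)\le c\,e^{-\lambda/(4L)}\le c\,\delta^{2p},\qquad
\int_0^1\PP(B_t)\,dt\le\delta^2\lambda^2\cdot\frac c\delta=c\,\delta\lambda^2.
\]
The Cauchy-Schwarz inequality on $[0,1]\times\Omega$ and Lemma~\ref{basic}(ii)
now give
\[
\int_0^1\EE[J_t^p]\,dt\le c\,\delta^p\bigl(1+\lambda^{p+1}\sqrt\delta\bigr)
\le c\,\delta^p.\qedhere
\]
\end{proof}

We turn to the proof of~\eqref{error}. Let $f\in\{\mu,\sigma\}$. For all
$x,u\in\R$,
\[
|f(x+u)-f(x)-f'(x)u|\le c\,u^2+c\,|u|\cdot1_{\{|u|\ge d(x)\}}.
\]
Indeed, if $|u|<d(x)$, then $x$ and $x+u$ lie in the same interval $I_i$, and
otherwise we use the Lipschitz continuity of $f$. Take $x=Y_\ut$ and $u=\Delta_t$.
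By~\eqref{M} and $M_t\ge1$, the remainder
\[
R^f_t=f(Y_t)-f(Y_\ut)-\sigma f'(Y_\ut)\cdot V_t
\]
satisfies $|R_t^f|\le c\,(\delta M_t^2+J_t)$. Hence Lemma~\ref{basic}(ii) and
Proposition~\ref{propcross} imply
\begin{equation}\label{R}
\int_0^1\EE\bigl[|R^\mu_t|^p+|R^\sigma_t|^p\bigr]\,dt\le c\,\delta^p.
\end{equation}
Put $H_t=\sigma\mu'(Y_\ut)$ and $U_t=\int_0^tH_sV_s\,ds$. Subtracting~\eqref{intrep}
from~\eqref{sde} we get
\begin{equation}\label{decomp}
X_t-Y_t=\int_0^t\bigl(\mu(X_s)-\mu(Y_s)+R_s^\mu\bigr)\,ds
+\int_0^t\bigl(\sigma(X_s)-\sigma(Y_s)+R_s^\sigma\bigr)\,dW_s+U_t.
\end{equation}

To estimate $U$, recall that $\tau_{i+1}$ is $\F_{\tau_i}$-measurable. On
$[\tau_i,\tau_{i+1}]$ the process $(\tau_{i+1}-s)(W_s-W_{\tau_i})$ thus has the
differential $(\overline s-s)\,dW_s-V_s\,ds$, and it vanishes at both endpoints.
Multiplying by $\sigma\mu'(Y_{\tau_i})$ and summing over $i$ we obtain
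\[
U_t=\int_0^t(\overline s-s)H_s\,dW_s-(\overline t-t)H_tV_t.
\]
For $t\in(0,1]$ we have $0\le\overline t-t\le\delta$,
$|H_t|\le c(1+\sup_{s\le1}|Y_s|)$ and $|V_t|\le2\sup_{s\le1}|W_s|$. Therefore
\eqref{BDG}, the Cauchy-Schwarz inequality and Lemma~\ref{basic}(ii) give
\begin{equation}\label{U}
\EE\bigl[\sup_{t\le1}|U_t|^p\bigr]\le c\,\delta^p.
\end{equation}

Finally, let $m(t)=\EE[\sup_{s\le t}|X_s-Y_s|^p]$. We have $m(1)<\infty$ by
Lemma~\ref{basic}(ii) and the standard moment bound for SDEs with Lipschitz
continuous coefficients. Apply~\eqref{BDG} to the two integrals in~\eqref{decomp}
and use the Lipschitz continuity of $\mu$ and $\sigma$, \eqref{R} and~\eqref{U}.
This yields
\[
m(t)\le c\,\delta^p+c\int_0^tm(s)\,ds,\qquad t\in[0,1].
\]
Gronwall's inequality gives~\eqref{error}, and Theorem~\ref{Thm1} is proved.\qed

\begin{rem}
Theorems~\ref{Thm1} and~\ref{Thm2} remain true, with a still shorter proof, if $r$
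in~\eqref{step} is replaced by
\[
r(x)=\delta^{1/4}\cdot\max(\delta,d(x))^{3/4}.
\]
Indeed, we still have $\delta^2\le h\le\delta$, and $r$ is still Lipschitz
continuous with constant $1$. Moreover $\int_\R r^{-2}(x)\,dx\le6k/\delta$, and
$h(x)<\delta$ implies $d(x)\le\delta^{1/3}$. The proof of
Proposition~\ref{propcost} therefore applies with $\delta^{1/3}$ in place of
$\sqrt\delta\lambda$. Proposition~\ref{propcross} now follows at once from
Lemma~\ref{basic}(ii), because~\eqref{M} gives
\[
J_t\le\delta+\frac{\Delta_t^4}{\max(\delta,d(Y_\ut))^3}\le\delta\cdot(1+M_t^4).
\]
\end{rem}

\begin{thebibliography}{9}

\bibitem{LS16}
\textsc{Leobacher, G., and Sz\"olgyenyi, M.}
A numerical method for SDEs with discontinuous drift.
\emph{BIT 56} (2016), 151--162.

\bibitem{MGY22}
\textsc{M\"uller-Gronbach, T., and Yaroslavtseva, L.}
A strong order $3/4$ method for SDEs with discontinuous drift coefficient.
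\emph{IMA J. Numer. Anal. 42} (2022), 229--259.

\bibitem{MGY23}
\textsc{M\"uller-Gronbach, T., and Yaroslavtseva, L.}
Sharp lower error bounds for strong approximation of SDEs with discontinuous drift
coefficient by coupling of noise.
\emph{Ann. Appl. Probab. 33} (2023).

\bibitem{MGY24}
\textsc{M\"uller-Gronbach, T., and Yaroslavtseva, L.}
On the complexity of strong approximation of stochastic differential equations
with a non-Lipschitz drift coefficient.
arXiv:2403.00637 (2024).

\bibitem{NSS19}
\textsc{Neuenkirch, A., Sz\"olgyenyi, M., and Szpruch, L.}
An adaptive Euler-Maruyama scheme for stochastic differential equations with
discontinuous drift and its convergence analysis.
\emph{SIAM J. Numer. Anal. 57} (2019), 378--403.

\bibitem{RY}
\textsc{Revuz, D., and Yor, M.}
\emph{Continuous Martingales and Brownian Motion}, 3rd ed.
Springer, Berlin, 1999.

\bibitem{S25}
\textsc{Schwarz, V.}
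Strong order 1 adaptive approximation of jump-diffusion SDEs with discontinuous
drift.
arXiv:2504.09452 (2025).

\bibitem{Y22}
\textsc{Yaroslavtseva, L.}
An adaptive strong order 1 method for SDEs with discontinuous drift coefficient.
\emph{J. Math. Anal. Appl. 513} (2022), 126180.
Statements are numbered as in arXiv:2102.13155.

\end{thebibliography}

\end{document}
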